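\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\cO{{\mathscr O}}
\def\cA{{\mathscr A}}
\def\cB{{\mathscr B}}
\def\cD{{\mathscr D}}
\def\cH{{\mathscr H}}
\def\cP{{\mathscr P}}
\def\cR{{\mathscr R}}
\def\dR{{\mathrm{dR}}}
\def\syn{{\mathrm{syn}}}
\def\reg{{\mathrm{reg}}}
\def\dlog{\operatorname{dlog}}
\def\ord{\operatorname{ord}}
\def\ev{{\mathrm{ev}}}
\def\Sp{{\mathrm{Sp}}}
\def\Fil{{\mathrm{Fil}}}
\def\ot{\otimes}

\begin{document}
\title{Non-vanishing of $p$-adic regulators for $K_2$ in families of curves over $\Q$}
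\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $p$-adic Beilinson conjecture requires a $p$-adic regulator to be non-zero.
We consider a family of curves of genus $g$ over the projective line, with large monodromy and $g$ independent classes in $K_2$.
For all but a power of $\log H$ of the rational fibers of height at most $H$, we prove that the regulator is non-zero at a set of primes of upper density close to one.
In every genus this gives infinitely many curves over $\Q$ with integral classes whose $p$-adic regulator is non-zero for infinitely many $p$.
\end{abstract}

\section{Introduction}
The regulator of a number field is never zero.
Whether the same holds for its $p$-adic counterpart is Leopoldt's problem, and the question returns for every regulator on higher $K$-theory.
It is built into the $p$-adic Beilinson conjecture of Perrin-Riou \cite{PR}.
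For $K_2$ of an elliptic curve $E$ over $\Q$, Asakura and Chida \cite[Conjecture 3.3]{AC} state that conjecture as the existence of an integral class $\xi$ with
\begin{equation}\label{AC-conj}
\frac{L_{p,\gamma}(E,\omega^{-1},0)}{R_{p,\gamma}(E,\xi)}=\pm\frac{L'(E,0)}{R_\infty(E,\xi)}.
\end{equation}
Here $p$ is a good prime and $\gamma$ is an eigenvalue of the Frobenius.
They give an algorithm for $R_{p,\gamma}$ on the fibers of an elliptic fibration, and test \eqref{AC-conj} on several fibers at primes $p\leq 17$.

\medskip

Much is known about identities between $p$-adic regulators and $p$-adic $L$-values:
\begin{itemize}
\item for CM elliptic curves, by Coleman and de Shalit \cite{CdS} and Bannai and Kings \cite{BK};
\item for Beilinson--Kato elements, by Gealy \cite{Ge}, Brunault \cite{Br}, and Bertolini and Darmon \cite{BD}.
\end{itemize}
These identities do not show that the denominator $R_{p,\gamma}(E,\xi)$ is non-zero.
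For one prime this can be tested by computation, or studied by moving $E$ in a $p$-adic family.
Neither method reaches infinitely many primes for a single curve.
To our knowledge, no class in $K_2$ of a curve was known to have non-zero $p$-adic regulator for infinitely many $p$.

\medskip

In this paper we prove such non-vanishing for almost all fibers of a family, in any genus.
Let $Y$ be a curve of genus $g$ over $\Q$ with $g$ classes in $K_2(Y)$.
There is one $p$-adic regulator for each $g$-dimensional Frobenius-stable subspace of $H^1_\dR(Y)\ot\overline\Q_p$.
We call $p$ \emph{non-degenerate} if all of them are defined and non-zero (Definition \ref{def-nd}).
The height of a fraction $a/b$ in lowest terms is $\max(|a|,|b|)$.

\begin{thm}\label{main}
Let $S\subset{\mathbb P}^1_\Q$ be a non-empty open set, $f:X\to S$ a smooth projective family of geometrically connected curves of genus $g\geq1$, and $\xi_1,\ldots,\xi_g\in K_2(X)$.
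Suppose that the monodromy group of $f$ is Zariski dense in $\Sp_{2g}$, and that the $2$-forms $\dlog\xi_i$ are linearly independent over $\Q$.
Put $d=4g^2+g$.
Then there is a constant $C$ with the following property.

Let $H\geq3$ and $0<\delta\leq1$. For every sufficiently large $x$, at most
\begin{equation}\label{bound}
C\,(\log H)^{d+1}\,\delta^{-2d-4}
\end{equation}
fibers $X_a$, with $a\in S(\Q)$ of height $\leq H$, have $\delta\pi(x)$ or more degenerate primes $p\leq x$.
In particular, with at most \eqref{bound} exceptions, the non-degenerate primes of such a fiber have upper density at least $1-\delta$.
\end{thm}

For $g=1$ this applies to the fibrations studied in \cite{AC}.

\begin{cor}\label{cor-ell}
Let $f:X\to S$ be an elliptic fibration with non-constant $j$-invariant, and let $\xi\in K_2(X)$ satisfy $\dlog\xi\neq0$.
For all but $O((\log H)^6\delta^{-14})$ points $a\in S(\Q)$ of height $\leq H$, the primes $p$ with
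\[
R_{p,\gamma}(X_a,\xi|_{X_a})\neq0\quad\text{for both eigenvalues }\gamma
\]
have upper density at least $1-\delta$.
\end{cor}

Beilinson's conjecture predicts exactly $g$ independent \emph{integral} classes on a curve of genus $g$ over $\Q$.
Using a family of Liu and de Jeu \cite{LJ}, we obtain non-vanishing in that setting.

\begin{thm}\label{thm-ex}
Let $g\geq1$, and let $\alpha_0,\ldots,\alpha_g$ be distinct integers such that $P(x)=\prod_i(x+\alpha_i)$ has $g$ distinct critical values.
For all but $O((\log H)^{d+1}\delta^{-2d-4})$ integers $k$ with $|k|\leq H$, the smooth projective curve
\[
Y_k:\ k\,P(x)\,y(y+1)=1
\]
has genus $g$, the classes
\[
\xi_i=\left\{\frac{x+\alpha_i}{x+\alpha_0},\frac{y+1}{y}\right\},\quad 1\leq i\leq g,
\]
are integral, and the non-degenerate primes have upper density at least $1-\delta$.
\end{thm}

These results fall short of the expected non-vanishing in three ways.
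The exceptional fibers are counted but not identified.
For an individual fiber we obtain upper density, not all primes.
Finally, the consequence for $p$-adic $L$-values (Remark \ref{rem-L}) depends on the rank part of Beilinson's conjecture.

\medskip

Theorem \ref{main} follows from a general statement, Theorem \ref{general}: a non-trivial polynomial relation among the entries of the Frobenius matrices can hold at many primes for only a few rational fibers.
For the proof we form a non-zero rational determinant from Taylor coefficients of solutions of the differential equation at the fibers in question.
If the relation holds at $p$, these solutions lie on a $p$-adic hypersurface.
The bounds of Kedlaya and Tuitman \cite{KT}, which control the precision of the algorithm in \cite{AC}, control the degree of this hypersurface modulo $p^m$ uniformly in $p$.
The determinant then becomes too divisible for its size.

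Several ideas are borrowed.
Interpolation determinants are used as in Bombieri and Pila \cite{BP}, $p$-adically as in Heath-Brown \cite{HB2}, and at many primes at once as in Salberger \cite{Sa}.
Treating $z^p$ as an extra variable comes from Stepanov's method, compare \cite{HB1}.
The height and multiplicity estimates are of a kind familiar for $G$-functions \cite{Bo,BB}.
Closest in aim are the recent proofs that infinitely many primes are non-Wieferich and non-Wolstenholme \cite{W1} (see also \cite{W2}), by a determinant method due to Matsusaka.
Those papers treat particular numbers modulo $p$. We use none of their results.

\bigskip

In \S\ref{reg-sect} we define the regulators and express degeneracy by a polynomial equation.
Theorem \ref{general} is proved in \S\ref{frob-sect}, which is independent of $K$-theory.
We deduce Theorem \ref{main} in \S\ref{K2-sect}, and treat the examples in \S\ref{ex-sect}.
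Appendix A contains the monodromy computation needed there.

\section{$p$-adic regulators for $K_2$ of curves}\label{reg-sect}
\subsection{Syntomic regulators}
Let $p\geq5$, and let $W$ be the Witt ring of an algebraic extension of $\F_p$.
For a smooth projective curve ${\mathscr Y}$ over $W$ there is the syntomic regulator
\begin{equation}\label{regsyn}
\reg_\syn:K_2({\mathscr Y})\longrightarrow H^2_\syn({\mathscr Y},\Z_p(2))\cong H^1_\dR({\mathscr Y}/W).
\end{equation}
See \cite[\S3.2]{AC}, and \cite[\S4]{AM} for the integral structure.

Let $Y$ be a smooth projective geometrically connected curve of genus $g$ over $\Q$, let $\omega_1,\ldots,\omega_g$ be a basis of $H^0(Y,\Omega^1)$, and let $\xi_1,\ldots,\xi_g\in K_2(Y)$.
The curve and the classes extend smoothly over $\Z_p$ for all but finitely many $p$. We ignore the remaining primes.
Let $\phi$ be the crystalline Frobenius, extended linearly to $H^1_\dR(Y)\ot\overline\Q_p$.
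For a $\phi$-stable subspace $\cD$ with basis $v_1,\ldots,v_g$, put
\begin{equation}\label{RpD}
R_{p,\cD}=\frac{\reg_\syn(\xi_1)\wedge\cdots\wedge\reg_\syn(\xi_g)\wedge v_1\wedge\cdots\wedge v_g}
{\omega_1\wedge\cdots\wedge\omega_g\wedge v_1\wedge\cdots\wedge v_g}.
\end{equation}

\begin{defn}\label{def-nd}
The prime $p$ is \emph{non-degenerate} if the numerator and the denominator of \eqref{RpD} are non-zero for every $\phi$-stable $\cD$ of dimension $g$.
Otherwise $p$ is \emph{degenerate}.
\end{defn}

Let $g=1$, let $\omega_1$ be the N\'eron differential, and let $\cD$ be the $\gamma$-eigenspace.
Then the regulator of \cite[\S3.4]{AC} is
\begin{equation}\label{compare}
R_{p,\gamma}(Y,\xi_1)=(1-p\gamma^{-1})R_{p,\cD}.
\end{equation}
The first factor is non-zero, because $\gamma$ has complex absolute value $\sqrt p$.

\subsection{An equation for degeneracy}
Let $\Sp_{2g}$ be the group of the standard symplectic form, for which the first $g$ basis vectors $\epsilon_1,\ldots,\epsilon_g$ span a Lagrangian subspace. Put
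\begin{equation}\label{Gmu}
G=\left\{\begin{pmatrix}F&b\\0&1_g\end{pmatrix}\ \middle|\ F\in\Sp_{2g},\ b\in M_{2g\times g}\right\},
\qquad \mu(\tau)=\mathrm{diag}(\tau^{-1}1_g,\tau^{-2}1_g,1_g).
\end{equation}
The group $G$ is connected of dimension $4g^2+g$.

A $2g\times2g$ matrix $F$ acts on the $g$-th exterior power as a derivation $\partial_F$.
For a vector $v$ in that exterior power, put
\[
\mathrm{cyc}(F,v)=\det(v,\partial_Fv,\ldots,\partial_F^{m-1}v),\qquad m=\tbinom{2g}{g}.
\]
For a $3g\times3g$ matrix with upper blocks $F$ and $b=(b_1,\ldots,b_g)$, define
\begin{equation}\label{poly}
\cR=\mathrm{cyc}(F,b_1\wedge\cdots\wedge b_g)\cdot\mathrm{cyc}(F,\epsilon_1\wedge\cdots\wedge\epsilon_g).
\end{equation}
This is a polynomial in the entries, with integer coefficients.

\begin{lem}\label{poly-lem}
\begin{enumerate}
\item If $\cR\neq0$, then $b_1\wedge\cdots\wedge b_g$ and $\epsilon_1\wedge\cdots\wedge\epsilon_g$ have non-zero wedge product with $\bigwedge^g\cD$, for every $F$-stable subspace $\cD$ of dimension $g$.
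\item The function $(\gamma,\tau)\mapsto\cR(\gamma\mu(\tau))$ on $G\times{\mathbb G}_m$ is not identically zero.
\end{enumerate}
\end{lem}
\begin{proof}
1. A generator $y$ of $\bigwedge^g\cD$ is an eigenvector of $\partial_F$, and
$(\partial_Fv)\wedge y=\mathrm{tr}(F)\,v\wedge y-v\wedge\partial_Fy$.
So the hyperplane $\{v\mid v\wedge y=0\}$ is stable under $\partial_F$, and $\mathrm{cyc}(F,\cdot)$ vanishes on it.

2. Over $\C$, the matrices $\gamma\mu(\tau)$ have arbitrary upper blocks $F\in\mathrm{GSp}_{2g}$ and $b$.
Let $F=\mathrm{diag}(x_1,\ldots,x_g,x_0/x_1,\ldots,x_0/x_g)$ with general $x_i$.
The eigenvalues of $\partial_F$ are the sums of $g$ diagonal entries, and they are distinct.
Hence $\mathrm{cyc}(F,v)\neq0$ whenever all coordinates of $v$ are non-zero.
The graph of the Hilbert matrix $(1/(i+j-1))_{i,j\leq g}$ is a Lagrangian subspace.
Its Pl\"ucker coordinates are, up to sign, the minors of that matrix, so they are non-zero.
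After conjugating $F$ by an element of $\Sp_{2g}$, we may assume that this subspace is spanned by $\epsilon_1,\ldots,\epsilon_g$.
Now take $b_i=\epsilon_i$.
\end{proof}

\section{Frobenius matrices at rational points}\label{frob-sect}
In this section $G$, $\mu$ and $\cR$ are general.

\subsection{Setting and Notation}\label{set-sect}
Let $\Delta\in\Z[z]$ be non-constant without multiple roots, and let $\nu\geq1$ be an integer. Put
\[
A=\Z[1/\nu][z,\Delta^{-1}],\qquad S=\operatorname{Spec}(A\ot\Q),\qquad A_p=A\ot\Z_p,
\]
and let $A_p^\dag$ be the weak completion of $A_p$.
The \emph{boundary points} are $\infty$ and the roots of $\Delta$.
An element of $A_p$ or $A_p/p^m$ \emph{has poles of order $\leq e$} if it can be written as $F/\Delta^e$ with $\deg F\leq e(1+\deg\Delta)$.

Let $G\subset\mathrm{SL}_r$ be a connected algebraic group over $\Q$ of dimension $d$.
We extend it over $\Z[1/\nu]$ by taking the Zariski closure, and write $\cO(G)$ for its coordinate ring.
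Let $\mu(\tau)=\mathrm{diag}(\tau^{m_1},\ldots,\tau^{m_r})$ with $m_i\in\Z$, and let $N\in M_r(A)$ be the matrix of a connection $\nabla$.
We impose three conditions.
\begin{description}
\item[A1] $N$ lies in $\mathrm{Lie}(G)\ot A\ot\Q$, and $\nabla$ has regular singularities with rational exponents.
\item[A2] The monodromy group of a $G(\C)$-valued solution of $Z'=ZN$ is Zariski dense in $G$.
\item[A3] For each $p\nmid\nu$ we are given $\Theta_p\in G(A_p^\dag)$ such that $\Phi_p:=\Theta_p\,\mu(p)$ satisfies
\begin{equation}\label{frob-eq}
\Phi_p'+N\Phi_p=pz^{p-1}\Phi_p\,N(z^p).
\end{equation}
\end{description}
Equation \eqref{frob-eq} says that $\Phi_p$ is a Frobenius structure for the lift $z\mapsto z^p$.
The matrix $N_j$ of $\nabla_{d/dz}^j$ is given by
\[
N_0=1,\qquad N_{j+1}=N_j'+NN_j.
\]
Let $a\in S(\Q)$ and put $u=z-a$. The series
\[
Z_a(u)=\sum_{j\geq0}N_j(a)\frac{u^j}{j!}
\]
is the solution of $Z'=ZN$ with $Z_a(0)=1$. It lies in $G(\Q[[u]])$ by {\bf A1}.
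We say that $a$ is \emph{$p$-integral} if $a\in\Z_p$ and $\Delta(a)\in\Z_p^\times$.
In that case the Frobenius matrix of the fiber at $a$ is
\begin{equation}\label{fiber}
\varphi_p(a)=\Phi_p(a)\sum_{j\geq0}\frac{(a-a^p)^j}{j!}N_j(a^p).
\end{equation}

\begin{thm}\label{general}
Let $\cR$ be a polynomial over $\Z$ in the entries of an $r\times r$ matrix, such that $\cR(\gamma\mu(\tau))$ is not identically zero on $G\times{\mathbb G}_m$.
There is a constant $C$ such that, for $H\geq3$, $0<\delta\leq1$ and every sufficiently large $x$, at most $C(\log H)^{d+1}\delta^{-2d-4}$ points $a\in S(\Q)$ of height $\leq H$ satisfy
\begin{equation}\label{many}
\#\{p\leq x\mid\cR(\varphi_p(a))=0\}\geq\delta\pi(x).
\end{equation}
\end{thm}

In the proof we are free to enlarge $\nu$ and to add factors to $\Delta$.
We arrange that $\nu$ is even, that the leading coefficient and the discriminant of $\Delta$ are units, and that $\cO(G)/p$ is a domain for $p\nmid\nu$.
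We also arrange that the ideal of $G$ has a monic Gr\"obner basis over $\Z[1/\nu]$, for an order compatible with the degree.
Then $\cO(G)$ has a basis of monomials, and those of degree $\leq B$ span the image $\cO(G)_B$ of the polynomials of degree $\leq B$.
The rank $r_B$ of $\cO(G)_B$ satisfies $B^d\ll r_B\ll B^d$ for $B\geq1$.

Unless stated otherwise, the constants $c,c_0,c_1,\ldots$ and those implied by $\ll$ and $O$ depend only on the data above and on $\cR$.
In particular they do not depend on $p$.

\subsection{Uniform bounds on $p$-adic expansions}
\begin{lem}\label{KT-lem}
After shrinking $S$ and enlarging $\nu$, there is an integer $c\geq1$ such that the following hold for all $p\nmid\nu$ and $j,m\geq1$.
\begin{enumerate}
\item $N_j$ has poles of order $\leq cj$, and $p^{c\lfloor\log_pj\rfloor}N_j/j!\in M_r(A_p)$.
\item $\Theta_p$ modulo $p^m$ has poles of order $\leq cpm$.
\end{enumerate}
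\end{lem}
\begin{proof}
Let $v$ be the Gauss valuation. By {\bf A3} we have $v(\Phi_p^{\pm1})\geq-c_0$, where $c_0=\max|m_i|$.

1. The first claim follows from the recursion.
Since $v(N)\geq0$, the bound of Dwork--Robba type in \cite[Lemma 2.5]{KT} gives
$v(N_j/j!)\geq(v(\Phi_p)+v(\Phi_p^{-1}))\lfloor\log_pj\rfloor$.

2. We recall \cite[Theorem 2.1]{KT}.
Suppose that the boundary points are unramified at $p$ and have distinct reductions.
Suppose also that $v(N)\geq0$, and that $N$ has at most a simple pole at the boundary point $s$, with exponents $\lambda_i\in\Q\cap\Z_p$.
Then $\Phi_p$ modulo $p^m$ has a pole at $s$ of order at most
\[
\max_i\lambda_i-p\min_i\lambda_i+p\,i_m,
\]
where $i_m$ is any non-negative upper bound for the integers $i\geq 1$ satisfying
\[
i+v(\Phi_p)+(v(\Phi_p)+v(\Phi_p^{-1}))\lfloor\log_pi\rfloor<m.
\]
For large $p$ we have $2c_0\lfloor\log_pi\rfloor\leq i/2$ for all $i$, so we may take $i_m=2(m+c_0)$.

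By {\bf A1}, for each $s$ there is a change of basis over a number field which produces a simple pole with rational exponents.
Shrink $S$ so that these finitely many changes of basis are invertible on $S$. At the new boundary points $N$ has no pole.
For large $p$ the transition matrices and their inverses are $p$-integral, so they alter the order of a pole by $O(p)$ only \cite[Corollary 2.6]{KT}.
Finally, $\Theta_p$ modulo $p^m$ is determined by $\Phi_p$ modulo $p^{m+c_0}$.
\end{proof}

\subsection{Taylor coefficients at rational points}\label{taylor-sect}
Let $L,D\geq1$ be integers and let $t$ be a new variable.
Let $\Lambda\subset\Z[z,t]\ot\cO(G)$ be the free $\Z[1/\nu]$-module with basis
\begin{equation}\label{columns}
z^\alpha t^\beta{\mathfrak m}\qquad(0\leq\alpha<L,\quad0\leq\beta<D,\quad{\mathfrak m}\text{ a basis monomial of }\cO(G)_D).
\end{equation}
Its rank is $J=LDr_D$. For $F\in\Lambda\ot\Q$ and $a\in S(\Q)$, put
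\[
F_a(u)=F(a+u,\,a,\,Z_a(u))\in\Q[[u]].
\]

\begin{lem}[Heights]\label{height-lem}
Let $a$ have height $\leq e^h$ with $h\geq1$, and let $n\geq1$.
For a place $v$ of $\Q$, let $M_v(a)$ be the maximum of $1$ and the $v$-adic absolute values of the first $n$ coefficients of the $F_a$, where $F$ runs over \eqref{columns}. Then
\[
\sum_v\log M_v(a)\ll(L+D+n)h+nD.
\]
\end{lem}
\begin{proof}
Let $q\in\Z[z]$ be a power of $\nu\Delta$ with $qN\in M_r(\Z[z])$.
The matrices $P_j=q^jN_j$ satisfy $P_{j+1}=qP_j'-jq'P_j+(qN)P_j$.
So their entries lie in $\Z[z]$ and have degree $\leq c_1j$, and the absolute values of the coefficients of each entry sum to at most $c_1^jj!$. Put
\[
\rho_v=\max(1,|a|_v)^{c_1}\max(1,|q(a)|_v^{-1}),\qquad\text{so that}\quad\sum_v\log\rho_v\ll h.
\]
Each entry of $N_j(a)/j!$ with $j\geq1$ is bounded by $(c_1\rho_\infty)^j$ at $\infty$, and by $(p\rho_p)^j$ at $p\mid\nu$.
At $p\nmid\nu$ it is bounded by $p^{c\lfloor\log_pj\rfloor}\rho_p^j$, by Lemma \ref{KT-lem}.
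Therefore the first $n$ coefficients of a product of at most $D$ entries of $Z_a$ are bounded in the three cases by
\[
2^{n+D}(c_1\rho_\infty)^n,\qquad(p\rho_p)^n,\qquad p^{cD\lfloor\log_pn\rfloor}\rho_p^n.
\]
Multiplication by $(a+u)^\alpha a^\beta$ costs a factor $\max(1,|a|_v)^{L+D}$, and a further $2^L$ at $\infty$.
We conclude by Chebyshev's bound $\sum_p\lfloor\log_pn\rfloor\log p\ll n$.
\end{proof}

\begin{lem}[Multiplicities]\label{zero-lem}
Fix $D$ and a set $\cA\subset S(\Q)$ of $R\geq2D$ points. Put $n=\lceil3J/R\rceil$.
If $L$ is large enough, then the map
\[
\Lambda\ot\Q\longrightarrow\bigoplus_{a\in\cA}\Q[u]/(u^n),\qquad F\longmapsto(F_a)_a
\]
is injective.
\end{lem}
\begin{proof}
In this proof $O(1)$ may depend on $D$ and $\cA$, but not on $L$ or $F$.
Suppose that $F\neq0$ lies in the kernel.

If $F_a=0$, analytic continuation gives $F(z,a,\gamma Z_a)=0$ for all $\gamma$ in the monodromy group.
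By {\bf A2} this holds for all $\gamma\in G(\C)$, so $F$ is divisible by $t-a$.
Hence $F_a\neq0$ for at least $R-D\geq R/2$ points of $\cA$.

Let $Z$ be a $G(\C)$-valued solution of $Z'=ZN$ on the universal cover of $S(\C)$.
Let ${\mathscr V}$ be the complex vector space spanned by the functions
\[
F(z,\tau,\gamma Z(z)),\qquad\tau\in\C,\quad\gamma\in G(\C).
\]
It is stable under deck transformations, and contains the continuation of each $F_a$.
As a function of $(\tau,\gamma)$, the expression above lies in a fixed space of dimension $Dr_D$.
So $\rho:=\dim{\mathscr V}\leq Dr_D$.

Let $\mathrm{Wr}\neq0$ be the Wronskian of a basis of ${\mathscr V}$.
Deck transformations multiply it by constants, so $\dlog\mathrm{Wr}$ is a meromorphic form on $S(\C)$.
The entries of the Wronskian matrix are linear combinations of finitely many functions, namely the derivatives of order $<Dr_D$ of the monomials of degree $\leq D$ in $Z$, with polynomial coefficients of degree $<L$.
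By regularity, in sectors of bounded angle,
\[
|\mathrm{Wr}|\leq\mathrm{const}\cdot|z-s|^{-O(1)}\ \text{ near a finite boundary point }s,
\]
and $|\mathrm{Wr}|\leq\mathrm{const}\cdot|z|^{\rho L+O(1)}$ near $\infty$.
Thus, near each boundary point, $\mathrm{Wr}$ is a complex power of a local parameter times a holomorphic unit.
The real part of the exponent is at least $-O(1)$ at finite points, and at least $-\rho L-O(1)$ at $\infty$.
The residue theorem shows that $\mathrm{Wr}$ has at most $\rho L+O(1)\leq J+O(1)$ zeros on $S(\C)$, counted with multiplicity.

If $F_a\neq0$, it can be included in a basis of ${\mathscr V}$, and so $\ord_a\mathrm{Wr}\geq n-\rho$.
We obtain $\frac R2(n-\rho)\leq J+O(1)$, that is, $\frac32J\leq J+O(1)$.
This is false for large $L$.
\end{proof}

\subsection{Congruences at one prime}
The next proposition is the only place where the relation $\cR=0$ is used.

\begin{prop}\label{key}
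Let $p$ be a sufficiently large prime, and suppose that $n\leq p$ and $L\leq pD$.
Let $\cA_p\subset S(\Q)$ be a finite set of $p$-integral points $a$ with $\cR(\varphi_p(a))=0$.
Then the map $F\mapsto(F_a)_a$ induces a homomorphism
\[
\Lambda\ot\Z_p\longrightarrow\bigoplus_{a\in\cA_p}(\Z/p^D)[u]/(u^n),
\]
and its image has length $\ll pD^{d+2}$.
\end{prop}

For comparison, the trivial bound for the length is $DJ$, which is of order $LD^{d+2}$.

\begin{proof}
\noindent{\bf Step 1 (A filtered ring).}
Let $w$ be a variable, and let $\cB$ be the $p$-adic completion of $A_p[w]\ot\cO(G)$.
It has no $p$-torsion, and $\cB/p$ is a domain.
Put $\kappa=2c+1$. For $B\geq0$, let $V_B\subset\cB$ be the $\Z_p$-module spanned by the products $f\,w^i\,{\mathfrak m}$, where $f\in A_p$ has poles of order $\leq\kappa pB$, $i\leq\kappa B$, and ${\mathfrak m}\in\cO(G)_B$. Then
\[
V_BV_{B'}\subset V_{B+B'},\qquad V_B\cap p\cB=pV_B,\qquad\operatorname{rank}V_B\ll p(B+1)^{d+2}.
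\]
Define
\[
\cB_B=\Bigl\{\,\sum_{j\geq0}p^jf_j\ \Bigm|\ f_j\in V_{B+j}\Bigr\}=\bigcap_{j\geq0}\bigl(V_{B+j}+p^{j+1}\cB\bigr).
\]
The two descriptions agree because $V_B\cap p\cB=pV_B$. They give
\begin{equation}\label{filt}
\cB_B\cB_{B'}\subset\cB_{B+B'},\qquad\cB_B\cap p^j\cB=p^j\cB_{B+j}.
\end{equation}
Let $\overline\cB_B$ be the image of $\cB_B$ in $\cB/p^D$. Filtering by powers of $p$, we find
\begin{equation}\label{length}
\operatorname{length}\overline\cB_B=\sum_{j=0}^{D-1}\operatorname{rank}V_{B+j}.
\end{equation}

\noindent{\bf Step 2 (The hypersurface).}
Let $Z\in G(\cO(G))$ be the universal matrix. Put
\[
T=\sum_{i\geq0}\frac{(pw)^i}{i!}N_i(z^p)\in M_r(\cB),\qquad\Psi=Z\,\Theta_p\,\mu(p)\,T\in M_r(\cB[1/p]).
\]
The entries of $Z$ lie in $\cB_1$. So do those of $\Theta_p$, by Lemma \ref{KT-lem}.

The entries of $T$ lie in $\cB_0$.
Indeed, $\ord_p(p^i/i!)\geq i/2$, so only the terms with $i\leq2j$ survive modulo $p^{j+1}$.
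Write $\Delta(z^p)=\Delta^p+pE$ with $\deg E\leq p\deg\Delta$, and expand negative powers of $\Delta(z^p)$ in powers of $pE/\Delta^p$.
This shows that $N_i(z^p)$ modulo $p^{j+1}$ has poles of order $\leq p(ci+j)\leq\kappa pj$.

By \eqref{filt} we now have $p^{c_2}\cR(\Psi)\in\cB_{c_2}$ for some integer $c_2$.
We must bound the power of $p$ dividing this element. By hypothesis,
\[
\cR(Z\mu(\tau))=\tau^m(\cR_0+\tau\cR_1+\cdots)
\]
for some $m\in\Z$ and $\cR_i\in\cO(G)$ with $\cR_0\neq0$. For large $p$ we have $\cR_0\not\equiv0$ modulo $p$.
Setting $w=0$ gives
\[
p^{-m}\cR(\Psi)|_{w=0}\equiv\cR_0(Z\Theta_p)\pmod p.
\]
The right side is non-zero, because right translation by $\Theta_p$ is an automorphism of $(A/p)\ot\cO(G)$.
So $p^{c_2}\cR(\Psi)$ is not divisible by $p^{c_2+m+1}$.
Divide it by the largest possible power of $p$. By \eqref{filt} we obtain an element
\[
Q\in\cB_{c_3},\qquad Q\notin p\cB,\qquad Q\in p^\Z\,\cR(\Psi),
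\]
with $c_3\geq1$ independent of $p$.

Since $\cB/p$ is a domain, multiplication by $Q$ is injective on $\cB/p^D$.
Hence \eqref{length} gives a telescoping sum:
\begin{equation}\label{quot}
\begin{split}
\operatorname{length}\bigl(\overline\cB_{3D+c_3}/Q\,\overline\cB_{3D}\bigr)
&=\sum_{j=0}^{D-1}\bigl(\operatorname{rank}V_{3D+c_3+j}-\operatorname{rank}V_{3D+j}\bigr)\\
&\leq c_3\operatorname{rank}V_{4D+c_3}\ll pD^{d+2}.
\end{split}
\end{equation}

\noindent{\bf Step 3 (Evaluation).}
For $a\in\cA_p$, define a ring homomorphism
\[
\ev_a:\cB\longrightarrow\Z_p[u]/(u^n),\qquad z\mapsto a+u,\quad w\mapsto\frac{a-(a+u)^p}{p},\quad Z\mapsto Z_a(u).
\]
The images of $w$ and $Z$ are $p$-integral modulo $u^n$, because $n\leq p$.

We claim that $\ev_a(\Psi)$ is the constant matrix $\varphi_p(a)$.
With $s=(a+u)^p$ we have $\ev_a(T)=\sum_i(a-s)^iN_i(s)/i!$.
Modulo $u^{n-1}$, its derivative is
\[
s'\sum_i\frac{(a-s)^i}{i!}\bigl(N_i'(s)-N_{i+1}(s)\bigr)=-s'N(s)\,\ev_a(T).
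\]
Together with \eqref{frob-eq}, this gives $\ev_a(\Phi_pT)'=-N\,\ev_a(\Phi_pT)$.
As $Z_a'=Z_aN$, the matrix $\ev_a(\Psi)$ has derivative zero.
Its value at $u=0$ is \eqref{fiber}, which proves the claim. It follows that
\[
\ev_a(Q)=0\qquad(a\in\cA_p).
\]

Finally, map $\Lambda\ot\Z_p$ to $\cB$ by $t\mapsto z^p+pw$.
Since $\ev_a(z^p+pw)=a$, the composition with $\ev_a$ is $F\mapsto F_a$ modulo $u^n$.
Since $L\leq pD$, each of the three factors in \eqref{columns} goes into $V_D$, so the image lies in $\cB_{3D}$.
The map in the proposition therefore factors through $\overline\cB_{3D+c_3}/Q\overline\cB_{3D}$, and \eqref{quot} applies.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Put $h=\log H$. Let $K_1,K_2,K_3$ be large constants, with $K_2$ and $K_3$ chosen after $K_1$.
No implied constant below depends on them. Put
\[
D=\lceil K_2h\delta^{-2}\rceil.
\]
We show that for large $x$ fewer than $K_3D^{d+1}\delta^{-2}$ points of height $\leq H$ satisfy \eqref{many}. This proves the theorem.

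Suppose not. There are only finitely many points of height $\leq H$.
So there is a fixed set $\cA$ of
\[
R\geq K_3D^{d+1}\delta^{-2}
\]
such points, all satisfying \eqref{many} for the same unbounded set of $x$.
We let $x\to\infty$ in this set.

\medskip

\noindent{\bf Step 1 (The determinant).}
Put $L=\lceil K_1x/\delta\rceil$, $J=LDr_D$ and $n=\lceil3J/R\rceil$. Then
\begin{equation}\label{sizes}
xD^{d+1}\ll\frac{\delta J}{K_1},\qquad n\ll\frac{K_1}{K_3}\,\delta x.
\end{equation}
Let $\cP$ be the set of primes in $(\delta x/2,x]$.
If $K_2/K_1$ and $K_3/K_1$ are large, then $n\leq p$ and $L\leq pD$ for all $p\in\cP$.
For large $x$, all points of $\cA$ are $p$-integral for all $p\in\cP$.

Consider the matrix whose columns are indexed by the basis \eqref{columns}, and whose rows are indexed by the pairs $(a,i)$ with $a\in\cA$ and $0\leq i<n$.
Its entries are the coefficients of $u^i$ in $F_a$.
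By Lemma \ref{zero-lem} it has a $J\times J$ submatrix ${\mathbf M}$ with $\det{\mathbf M}\in\Q^\times$.
Let $n_a$ be the number of rows of ${\mathbf M}$ belonging to $a$, so that $\sum_an_a=J$.

\medskip

\noindent{\bf Step 2 (Divisibility).}
Let $p\in\cP$. Put $\cA_p=\{a\in\cA\mid\cR(\varphi_p(a))=0\}$ and $J_p=\sum_{a\in\cA_p}n_a$.
The matrix ${\mathbf M}$ has entries in $\Z_p$, and $\ord_p\det{\mathbf M}$ is the length of its cokernel.
This cokernel surjects onto the cokernel of the map $\Z_p^J\to(\Z/p^D)^{J_p}$ given by the rows belonging to $\cA_p$.
By Proposition \ref{key},
\[
\ord_p\det{\mathbf M}\geq DJ_p-O(xD^{d+2}).
\]
By \eqref{many} and the prime number theorem, each $a\in\cA$ satisfies
\[
\sum_{p\in\cP,\ a\in\cA_p}\log p\geq\frac{\delta x}{3}
\]
for large $x$. Summing over $p$ and using \eqref{sizes}, we obtain
\begin{equation}\label{lower}
\sum_{p\in\cP}\ord_p(\det{\mathbf M})\log p\geq\frac{DJ\delta x}{3}-O(x^2D^{d+2})\geq\frac{DJ\delta x}{4},
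\end{equation}
provided that $K_1$ is large. We fix such a $K_1$.

\medskip

\noindent{\bf Step 3 (The product formula).}
The left side of \eqref{lower} equals $\sum_{v\notin\cP}\log|\det{\mathbf M}|_v$.
By Lemma \ref{height-lem}, this is at most
\[
\log J!+\sum_{a\in\cA}n_a\sum_v\log M_v(a)\ll J\bigl(\log J+(L+D+n)h+nD\bigr).
\]
Divide by $DJ\delta x$ and let $x\to\infty$.
Using \eqref{sizes}, $h\leq D$ and $h\leq D\delta^2/K_2$, we find
\[
1\ll\frac{K_1}{K_2}+\frac{K_1}{K_3}.
\]
This is false when $K_2$ and $K_3$ are large enough. \qed

\section{Syntomic regulators in families}\label{K2-sect}
We return to the situation of Theorem \ref{main}.
From now on $G$, $\mu$ and $\cR$ are those of \eqref{Gmu} and \eqref{poly}.

\subsection{The connection attached to $K_2$}
After shrinking $S$, we may assume that $S=\operatorname{Spec}(A\ot\Q)$ as in \S\ref{set-sect}, and that $X$ and the $\xi_i$ extend smoothly over $A$.
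We may also assume the following.
\begin{itemize}
\item On an affine open set $U\subset X$, whose complement is finite \'etale over $A$, each $\xi_i$ is a sum of symbols of units with trivial tame symbol.
\item $\cH=H^1_\dR(X/A)$ has a symplectic basis $\omega_1,\ldots,\omega_g,\eta_1,\ldots,\eta_g$, where the $\omega_j$ span $\Fil^1\cH$.
\end{itemize}
We regard $\dlog\xi_i$ as an element of $\Omega^1_A\ot\Fil^1\cH$, and extend the Gauss--Manin connection to
\[
M=\cH\oplus Ae_1\oplus\cdots\oplus Ae_g,\qquad\nabla e_i=\dlog\xi_i.
\]
Let $N$ be its matrix in the basis $(\omega_j,\eta_j,e_i)$.

\begin{lem}\label{A12}
The connection $M$ satisfies {\bf A1} and {\bf A2}.
\end{lem}
\begin{proof}
The cup product is horizontal, so $N$ takes values in $\mathrm{Lie}(G)$.
The Gauss--Manin connection is regular singular with quasi-unipotent local monodromy.
Both properties pass to an extension by a trivial connection. This gives {\bf A1}.

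Let $G'\subset G_\C$ be the Zariski closure of the monodromy group. It maps onto $\Sp_{2g}$.
The kernel of this map is an $\Sp_{2g}$-stable subspace of $\mathrm{Hom}(\C^g,\C^{2g})$, hence equals $\mathrm{Hom}(\C^g/E,\C^{2g})$ for a subspace $E\subset\C^g$.
We must show that $E=0$.

Let $(\lambda_i)\in E$.
On the subconnection generated by $\cH$ and $\sum\lambda_ie_i$, the group $G'$ acts through $\Sp_{2g}$.
So this subconnection is semisimple, and the class of $\theta=\sum\lambda_i\dlog\xi_i$ in $H^1(S(\C),R^1f_*\C)$ is zero.
Since $H^2(S(\C),\C)=0$, the Leray spectral sequence shows that $\theta$ is zero in $H^2(X(\C),\C)$, and hence in $H^2(U(\C),\C)$.
But $\theta$ has logarithmic poles on a normal crossings compactification of $U$, and such forms inject into cohomology \cite[3.2.13, 3.2.14]{De}.
Thus $\theta=0$.
The forms $\dlog\xi_i$ are defined over $\Q$ and independent over $\Q$, so all $\lambda_i$ vanish.
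\end{proof}

\subsection{The Frobenius structure}
Asakura and Miyatani attach to each $\xi_i$ an extension of the unit object by $\cH(2)$, in the category of filtered overconvergent $F$-isocrystals.
We need the following consequence. See \cite[\S4]{AM}; for $g=1$ it is recalled in \cite[Theorem 4.5 and Lemma 4.11]{AC}.

\begin{thm}[Asakura--Miyatani]\label{AM-thm}
Let $p$ be sufficiently large.
For each Frobenius lift $\sigma$ on $A_p^\dag$, the module $M\ot A_p^\dag[1/p]$ has a horizontal $\sigma$-linear Frobenius $\Phi_\sigma$ with the following properties.
\begin{enumerate}
\item On $\cH$ it is $p^{-2}\phi$, where $\phi$ is the crystalline Frobenius, and $\Phi_\sigma(e_i)-e_i$ lies in $\cH\ot A_p^\dag[1/p]$.
\item For two lifts $\sigma$ and $\sigma'$,
\[
\Phi_{\sigma'}=\sum_{j\geq0}\frac{(\sigma'(z)-\sigma(z))^j}{j!}\,\Phi_\sigma\circ\nabla_{d/dz}^j.
\]
\item Let $a$ be a $W$-valued point of $\operatorname{Spec}A$ which intertwines $\sigma$ with the Frobenius of $W$.
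Then the value of $\Phi_\sigma(e_i)-e_i$ at $a$ is $\pm\reg_\syn(\xi_i|_{X_a})$.
\end{enumerate}
\end{thm}

\begin{lem}\label{A3}
The matrices $\Phi_p$ of $\Phi_\sigma$, for $\sigma(z)=z^p$, satisfy {\bf A3} after enlarging $\nu$.
\end{lem}
\begin{proof}
Equation \eqref{frob-eq} expresses horizontality.
The columns of $\Theta_p=\Phi_p\,\mu(p)^{-1}$ are
\[
p^{-1}\phi(\omega_j),\qquad\phi(\eta_j),\qquad\Phi_\sigma(e_i).
\]
The first $2g$ of these are integral, because $\phi$ is integral and is divisible by $p$ on $\Fil^1$.
They form a symplectic basis, because $\phi$ multiplies the cup product by $p$.
By Theorem \ref{AM-thm} and \eqref{regsyn}, the vectors $\Phi_\sigma(e_i)$ are integral at all Teichm\"uller points over $W(\overline\F_p)$.
These points are dense in the special fiber, so the $\Phi_\sigma(e_i)$ are integral.
Hence $\Theta_p\in G(A_p^\dag)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
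Let $a\in S(\Q)$ be $p$-integral. It is compatible with the lift $\sigma'(z)=z^p+a-a^p$.
By Theorem \ref{AM-thm}, the matrix \eqref{fiber} is
\[
\varphi_p(a)=\begin{pmatrix}p^{-2}\phi&b\\0&1_g\end{pmatrix},\qquad b_i=\pm\reg_\syn(\xi_i|_{X_a}),
\]
where $\phi$ is the Frobenius of $H^1_\dR(X_a/\Q_p)$.
If $p$ is degenerate for $X_a$, then $\cR(\varphi_p(a))=0$ by the first part of Lemma \ref{poly-lem}.
The second part of that lemma and Lemmas \ref{A12} and \ref{A3} show that Theorem \ref{general} applies. This gives the first assertion.

If the non-degenerate primes of $X_a$ have upper density less than $1-\delta$, then $X_a$ has at least $\delta\pi(x)$ degenerate primes $p\leq x$ for all large $x$.
So the second assertion follows from the first.
\end{proof}

\section{Examples}\label{ex-sect}
\subsection{$k\,P(x)\,y(y+1)=1$}
Polynomials $P$ as in Theorem \ref{thm-ex} exist for every $g$, since the conditions on $(\alpha_i)$ define a non-empty Zariski open set.

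\begin{proof}[Proof of Theorem \ref{thm-ex}]
Put $v=P(x)(2y+1)$ and $s=-4/k$. The equation of $Y_k$ becomes
\begin{equation}\label{hyp}
v^2=P(x)(P(x)-s).
\end{equation}
This curve has genus $g$ unless $s$ is a critical value of $P$.
The monodromy group of the family is Zariski dense in $\Sp_{2g}$ by Proposition \ref{mono}.

The integrality of the $\xi_i$ is due to Liu and de Jeu \cite[\S4]{LJ}. We recall the argument.
Let $\ord$ be a discrete valuation of the function field with $\ord(k)\geq0$.
If $\ord(x)<0$ or $\ord(y)<0$, then one entry of $\xi_i$ is a unit with residue $1$.
Otherwise all factors of $kP(x)y(y+1)$ are integral and have product $1$, so they are units.
In both cases the tame symbol is trivial.
For $k\in\Z$ this applies to all divisors of a regular model of $Y_k$ over $\Z$, so $\xi_i$ is integral.

It also applies to the closed points of the generic fiber over $\Q(k)$.
By localization, the $\xi_i$ come from $K_2(X)$, where $X$ is the family over a suitable open set of the $k$-line.
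The surface $X$ is birational to the $(x,y)$-plane, on which the forms
\[
\dlog\xi_i=\Bigl(\frac1{x+\alpha_i}-\frac1{x+\alpha_0}\Bigr)\Bigl(\frac1{y+1}-\frac1y\Bigr)\,dx\wedge dy
\]
are linearly independent. So Theorem \ref{main} applies.
\end{proof}

\subsection{Elliptic fibrations}
\begin{proof}[Proof of Corollary \ref{cor-ell}]
If the $j$-invariant is not constant, the monodromy group has finite index in $\mathrm{SL}_2(\Z)$.
Apply Theorem \ref{main} with $g=1$ and $d=5$, and use \eqref{compare}.
\end{proof}

The corollary covers both families of \cite[\S5]{AC},
\[
y^2=x^3-2x^2+(1-\lambda)x\qquad\text{and}\qquad y^2=x(1-x)(1-(1-\lambda)x).
\]
For the symbols considered there, $\dlog\xi$ is a non-zero multiple of $\frac{d\lambda}{\lambda}\wedge\frac{dx}{y}$.

\begin{rem}\label{rem-L}
Let $E$ be one of the elliptic curves $k\,x(x+1)\,y(y+1)=1$ with $k\in\Z$. All but finitely many of them have no complex multiplication.
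For those, Brunault's formula (\cite{Br}, see \cite[Remark 5.1]{AC}) expresses $R_{p,\gamma}(E,z_{\mathrm{BK}})$ as a multiple of $L_{p,\gamma}(E,\omega^{-1},0)$.
Here $\ord_p\gamma<1$, and $z_{\mathrm{BK}}$ is the Beilinson--Kato element, which is integral \cite{SS}.
Assume that the integral part of $K_2(E)\ot\Q$ has dimension one, as Beilinson predicts, and that $z_{\mathrm{BK}}\neq0$.
Then $\xi_1$ is a rational multiple of $z_{\mathrm{BK}}$, and so
\[
L_{p,\gamma}(E,\omega^{-1},0)\neq0
\]
at every non-degenerate prime. We do not prove these two assumptions.
\end{rem}

\section{Appendix A: Monodromy of $v^2=P(x)(P(x)-s)$}
\begin{prop}\label{mono}
Let $P\in\C[x]$ have degree $g+1\geq2$, simple roots, and $g$ distinct critical values.
Then the monodromy group of the family \eqref{hyp} over the $s$-line is Zariski dense in $\Sp_{2g}$.
\end{prop}
\begin{proof}
Join a base point $s_0$ to $0$ and to the $g$ critical values by paths which meet only at $s_0$.
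The preimage of their union under $P$ is a tree.
Over the path to the $e$-th critical value lies one arc joining two points of $P^{-1}(s_0)$, and these $g$ arcs connect all points of $P^{-1}(s_0)$.
Over the path to $0$ lie $g+1$ disjoint arcs joining $P^{-1}(s_0)$ to $P^{-1}(0)$.
The preimages of these arcs in the curve are the vanishing cycles. We call them $\gamma_1,\ldots,\gamma_g$ and $\delta_0,\ldots,\delta_g$ respectively.

The $2g+1$ arcs form a tree whose vertices are the $2g+2$ branch points, so the cycles span $H_1$.
Two of the cycles have intersection number $\pm1$ if their arcs share an end point, and $0$ otherwise.
By the Picard--Lefschetz formula, the monodromy about the $e$-th critical value is the transvection along $\gamma_e$.
The monodromy about $0$ is $1+{\mathfrak n}$, where
\[
{\mathfrak n}=\pm2\sum_i\langle\,\cdot\,,\delta_i\rangle\delta_i.
\]
The real quadratic form $\sum_i\langle\,\cdot\,,\delta_i\rangle^2$ is semi-definite.
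Hence $\langle{\mathfrak n}\gamma_e,\gamma_e\rangle\neq0$, and the image of ${\mathfrak n}$ is the span of the $\delta_i$.
Since ${\mathfrak n}$ kills the $\delta_i$, that image is spanned by the ${\mathfrak n}\gamma_e$.
Thus the vectors $\gamma_e$ and $(1+{\mathfrak n})\gamma_e$ span $H_1$.

Let $G'$ be the Zariski closure of the monodromy group.
Let $\Sigma\subset H_1\ot\C$ be the set of $y$ such that $G'$ contains all transvections along $y$.
It is a closed $G'$-stable cone containing the $\gamma_e$.
Suppose that $E\subset\Sigma$ is a subspace and that $y\in\Sigma$ is not orthogonal to $E$.
The transvections along $y$ move $E$ through a dense subset of $E+\C y$, so $E+\C y\subset\Sigma$.

Start from $E=\C\gamma_1$.
We can adjoin the other $\gamma_e$ one at a time, since their arcs form a connected graph.
We can then adjoin the $(1+{\mathfrak n})\gamma_e$.
Therefore $\Sigma=H_1\ot\C$. So $G'$ contains all transvections, and $G'=\Sp_{2g}$.
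\end{proof}

\end{document}
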